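\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[ruled,vlined,noend,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\MSR}{\textsf{MSR}\xspace}
\newcommand{\MSD}{\textsf{MSD}\xspace}
\newcommand{\Cover}{\mathtt{Cover}}
\newcommand{\Split}{\mathtt{Split}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\emptyset}{\varnothing}

\title{A Simple FPT Approximation Scheme for Min-Sum Radii}
\author{Claude}
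\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Min-Sum Radii problem (\MSR) asks to cover $n$ points of a
metric space by at most $k$ balls of least total radius. Grandoni, Gupta and
Yadav proved that it has a deterministic FPT approximation scheme for the
parameter $k$. We give a short, self-contained proof of their theorem, with
running time $(1/\eps)^{O(k/\eps)}n^{O(1/\eps)}$. The algorithm is one
shortest-path computation, applied recursively to depth $O(1/\eps)$. Its
analysis rests on one double count of intervals on a line.
\end{abstract}

\section{Introduction}

We study \emph{min-sum radii} clustering, and how little is needed to
approximate it within $1+\eps$ when the running time may be exponential in the
number of clusters.

An instance of \MSR is a metric space $(X,d)$ on $n$ points together with an
integer $k\in[n]$. A solution partitions $X$ into $k$ clusters and pays the sum
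of their radii, where
\[ \rad(S):=\min_{c\in X}\max_{p\in S}d(c,p). \]
Paying for diameters instead gives the Min-Sum Diameters problem (\MSD).

Grandoni, Gupta and Yadav~\cite[Theorem~1.1]{GGY26a} found the first FPT
approximation scheme for \MSR. It is deterministic and takes time
$(1/\eps)^{O((k/\eps)\ln(1/\eps))}\,n^{O(\eps^{-3}\ln(1/\eps))}$. Two
polynomial-time schemes have since appeared~\cite{GGY26b,FJF26}. All three have
long proofs. By contrast, the scheme for \MSD in~\cite{GGY26a} is analyzed in
about a page: it splits the points at a distance from a pivot that cuts no
optimal cluster. This suggests a question: \emph{can \MSR be handled by an
argument of the same kind and length?}

\subsection{Our Results}

We show that it can.

\begin{theorem}[Min-Sum Radii]\label{thm:msr}
For every $\eps\in(0,1/2]$, a deterministic algorithm finds a
$(1+\eps)$-approximate solution to \MSR in time
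$(1/\eps)^{O(k/\eps)}\,n^{O(1/\eps)}$.
\end{theorem}

Both exponents are smaller than those in~\cite[Theorem~1.1]{GGY26a}, so that
theorem follows in full. The scheme of Feng et al.~\cite{FJF26} is faster
still; our contribution is the proof. It occupies Sections~\ref{sec:prelim}
and~\ref{sec:msr} and uses no outside result.

For completeness, Appendix~\ref{sec:msd} also derives the companion result for
\MSD~\cite[Theorem~1.2]{GGY26a}. There we keep the original recursion and only
change its thresholds, so that one deterministic procedure meets both the
randomized and the deterministic time bound of that theorem.

\begin{theorem}[Min-Sum Diameters]\label{thm:msd}
For every $\eps\in(0,1/2]$, a deterministic algorithm finds a
$(1+\eps)$-approximate solution to \MSD in time $(O(1/\eps))^k\,n^{O(1)}$.
\end{theorem}

\subsection{Our Techniques}

Pick a pivot $x$ and project the optimal balls onto a line by distance from
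$x$, so that a ball of radius $r$ becomes an interval of length $2r$. Let $R$
be the first threshold that cuts no interval, and let $W$ be the total radius
of the optimal balls before it. Their intervals cover $[0,R]$, so $R\le 2W$. We
could replace these balls by $\Ball(x,R)$ and overpay by $R-W$.

The key point is that \emph{the overpayment is large only if the intervals
overlap little}. Their total length is $2W$, so a part of $[0,R]$ of length at
least $2(R-W)$ lies in exactly one interval. At a threshold in this part, the
points not yet covered are determined by the threshold and one ball. A dynamic
program can therefore pass through all such thresholds from left to right,
however many there are. It buys the balls that they cut, of total radius at
least $R-W$, at their exact price, and recurses on what lies between them. So
either one ball is nearly optimal, or a noticeable share of $W$ is paid
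exactly. Recursion depth $\ell$ then gives the ratio $1+1/\ell$.

Several ingredients are borrowed. From~\cite{GGY26a} we take the projection
(used there for \MSD), the enumeration of integer radius sequences around
canonically chosen centers, and the plan of a shallow recursion that pays
exactly for a share of the optimum at each level. Guessing the few optimal
balls cut by a separator goes back to Gibson et al.~\cite{GKK10}, and the
dynamic programs of~\cite{BBGH24,GGY26b,FJF26} also keep such balls in their
states. The new step is the sweep through all singly cut thresholds
(Lemma~\ref{lem:sweep}). It replaces the defensive clusterings, the expansion
process and the repair of boundary balls in~\cite{GGY26a}.

\subsection{Related Work}

\textbf{Polynomial-time algorithms.} Charikar and Panigrahy~\cite{CP04} gave
the first constant factor for \MSR, and Buchem et al.~\cite{BERW24} reached
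$3+\eps$. Gibson et al.~\cite{GKK10} gave a quasi-polynomial-time scheme. The
randomized PTAS of Grandoni, Gupta and Yadav~\cite{GGY26b} takes time
$n^{2^{O(1/\eps)}}$. It solves a Lagrangian relaxation over an LP-guided random
hierarchy and then rounds a bipoint solution. The deterministic PTAS of Feng et
al.~\cite{FJF26} takes time $n^{O(\log(1/\eps))}$ and allows outliers. It
bounds the number of shared balls across all scales of a hierarchy, which it
generates with expander walks and hitting sets. Our argument needs none of
these tools.

\medskip\noindent\textbf{Parameterized algorithms.} Repeatedly deleting a ball
of guessed radius around an uncovered point gives an FPT
$(2+\eps)$-approximation~\cite{BLS23,CXXZ24}; this is the operation that we
call peeling. Gadekar~\cite{Gad26} showed that the exponent of $n$ in
Theorem~\ref{thm:msr} must depend on $\eps$ unless $\mathrm{FPT}=\mathrm{W}[2]$.

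\section{Preliminaries and Notation}\label{sec:prelim}

For $c\in X$ and $r\ge0$, let $\Ball(c,r):=\{p\in X: d(c,p)\le r\}$. A ball $B$
comes with its radius $r(B)$; as subsets of $X$ there are at most $n^2$ balls.
A \emph{cover} of $S\subseteq X$ is a collection $\cB$ of balls, centered
anywhere in $X$, whose union $\bigcup\cB$ contains $S$. Its cost is
$\cost(\cB):=\sum_{B\in\cB}r(B)$.

A cover of $X$ by at most $k$ balls yields a partition into $k$ clusters of no
greater cost: assign each point to a ball containing it, and split off
singletons if needed. So it suffices to approximate the least cost $\opt$ of
such a cover. We assume $\opt>0$, since the other case is easy to detect and
solve. Fix $\eps\in(0,1/2]$ and a linear order on $X$.

\subsection{Preprocessing}

Call a cover \emph{admissible} if it has at most $k$ balls, integer radii, and
cost at most $2k/\eps$.

\begin{lemma}[Preprocessing]\label{lem:scale}
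In polynomial time one can list at most $kn^2$ rescalings of $d$ such that, in
one of the rescaled metrics, $X$ has an admissible cover of cost at most
$1+2\eps$ times the optimum.
\end{lemma}

\begin{proof}
The largest radius $r$ of an optimal cover is a distance in $X$, and
$r\le\opt\le kr$. Hence one of the positive numbers $i\cdot d(p,q)$, with
$i\in[k]$ and $p,q\in X$, lies in $[\opt,2\opt]$. Rescale so that this number
becomes $k/\eps$, which gives $k/(2\eps)\le\opt\le k/\eps$. Rounding the
optimal radii up to integers adds at most $k\le2\eps\cdot\opt$, and the
resulting cost is at most $k/\eps+k\le 2k/\eps$.
\end{proof}

\section{An FPT Approximation Scheme for \MSR}\label{sec:msr}

\subsection{The Recursive Algorithm}

The algorithm covers a set $S$ piece by piece. After each piece, the set of
remaining points must belong to the following family.

\begin{defn}[States]
To \emph{peel} a nonempty set $U$ with radius $R$ is to replace it by
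$U\setminus\Ball(x,R)$, where $x$ is the first point of $U$. The family
$\cN(S)$ consists of the sets obtained from $S$ by
\begin{enumerate}[label=(\roman*),nosep]
\item peeling at most $k$ times, with nonnegative integer radii of sum at most
  $4k/\eps$, and then
\item deleting at most three arbitrary balls.
\end{enumerate}
\end{defn}

For nonempty $S\subseteq X$ and $t\in[k]$, put $T_0(S,t):=\rad(S)$, and for
$\ell\ge1$ put
\begin{equation}\label{eq:rec}
T_\ell(S,t):=\min\ \sum_{i=1}^{m}T_{\ell-1}(U_{i-1}\setminus U_i,\;t_i).
\end{equation}
The minimum ranges over all chains
$S=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_m=\emptyset$ in $\cN(S)$ and
all positive integer \emph{budgets} $t_1,\dots,t_m$ of sum at most $t$. We call
the $i$th summand the \emph{price} of the $i$th step.

By induction, $T_\ell(S,t)$ is the cost of a cover of $S$ by at most $t$ balls.
The one-step chain $S\supsetneq\emptyset$ is always available, so
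\begin{equation}\label{eq:one}
T_\ell(S,t)\le\rad(S)\qquad\text{for all }\ell\ge0 .
\end{equation}
Recurrence~\eqref{eq:rec} is a shortest-path problem with a budget in an
acyclic graph on $\cN(S)$. Algorithm~\ref{alg:cover} solves it, and storing the
minimizers recovers the covers.

\begin{algorithm}[ht]
\caption{$\Cover(S,\ell)$, which returns $(T_\ell(S,1),\dots,T_\ell(S,k))$}
\label{alg:cover}
\DontPrintSemicolon
\lIf{$\ell=0$}{\Return $(\rad(S),\dots,\rad(S))$}
for all $U\in\cN(S)$ and $0\le t\le k$, set $P(U,t)\gets0$ if $U=\emptyset$
and $P(U,t)\gets\infty$ otherwise\;
\For{$U,U'\in\cN(S)$ with $U'\subsetneq U$, in order of increasing $|U|$}{
  $(A_1,\dots,A_k)\gets\Cover(U\setminus U',\ell-1)$\;
  \lFor{$1\le s\le t\le k$}{$P(U,t)\gets\min\{P(U,t),\,A_s+P(U',t-s)\}$}
}
\Return $(P(S,1),\dots,P(S,k))$\;
\end{algorithm}

\subsection{Analysis of the Approximation Factor}

The first lemma contains all the geometry. It lists the balls around a pivot in
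batches, so that what remains after each batch has a short description.

\begin{lemma}[Sweep]\label{lem:sweep}
Let $x\in U\subseteq X$, and let $\cB$ be a cover of $U$ with integer radii.
There are an integer $R\ge0$ and collections
$\emptyset=\cC_0\subseteq\cC_1\subseteq\dots\subseteq\cC_h\subseteq\cB$ such
that, with $W:=\cost(\cC_h)$ and $V_i:=U\setminus\bigcup\cC_i$,
\begin{enumerate}[label=(\alph*),nosep]
\item $V_h=U\setminus\Ball(x,R)$ and $R\le2W$;
\item every $V_i$ is obtained from $U$ by deleting at most three balls;
\item the batches $\cC_i\setminus\cC_{i-1}$ that consist of a single ball have
  total cost at least $R-W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B=\Ball(c,r)\in\cB$ let $a(B):=d(x,c)-r$. Every $p\in B$ satisfies
$a(B)\le d(x,p)\le a(B)+2r$. A \emph{threshold} is an integer $j\ge0$, and it
\emph{cuts} $B$ if $a(B)\le j<a(B)+2r$. Thus at most $2r$ thresholds cut $B$.
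Let $\cB_j:=\{B\in\cB:a(B)\le j\}$. Then
\begin{equation}\label{eq:state}
U\setminus\bigcup\cB_j
=U\setminus\Bigl(\Ball(x,j)\cup\bigcup\{B\in\cB: j\text{ cuts }B\}\Bigr).
\end{equation}
Indeed, each ball of $\cB_j$ is cut by $j$ or lies inside $\Ball(x,j)$.
Conversely, $\cB_j$ includes every ball cut by $j$, and it covers
$U\cap\Ball(x,j)$ because $\cB$ does.

Let $R$ be the least threshold that cuts no ball. We will take $\cC_h=\cB_R$,
so $W=\cost(\cB_R)$. Each of the thresholds $0,\dots,R-1$ cuts at least one
ball, and cuts only balls of $\cB_R$. Suppose $q$ of them cut exactly one ball.
Counting the pairs of a threshold below $R$ and a ball that it cuts gives
\begin{equation}\label{eq:count}
q+2(R-q)\le2W .
\end{equation}
Since $q\le R$, we get $R\le2W$. With~\eqref{eq:state} for $j=R$, this
proves~(a).

Let $B_1,\dots,B_m$ be the distinct balls cut by these $q$ thresholds. Their
total radius is at least $q/2$, and $q/2\ge R-W$ by~\eqref{eq:count}. For each
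$B_s$ choose a threshold $j_s<R$ that cuts only $B_s$, and number the balls so
that $j_1<\dots<j_m$. Take $\cC_0,\dots,\cC_h$ to be
\[
\emptyset\subseteq\{B_1\}\subseteq\cB_{j_1}
\subseteq\cB_{j_1}\cup\{B_2\}\subseteq\cB_{j_2}
\subseteq\cB_{j_2}\cup\{B_3\}\subseteq\dots
\subseteq\cB_{j_m}\subseteq\cB_R
\]
(just $\emptyset\subseteq\cB_R$ if $m=0$). By~\eqref{eq:state}, each $V_i$ is
$U$ minus at most one ball around $x$ and at most two consecutive balls
$B_s,B_{s+1}$, which is~(b). Finally, $B_{s+1}\notin\cB_{j_s}$, as otherwise
$j_s$ would cut $B_{s+1}$ too. So each of $B_1,\dots,B_m$ forms a batch by
itself, which gives~(c).
\end{proof}

The second lemma compares the algorithm with an arbitrary admissible cover.

\begin{lemma}\label{lem:ratio}
If $\ell\ge1$ and $\cB$ is an admissible cover of a nonempty set
$S\subseteq X$, then
\[ T_\ell(S,|\cB|)\le\Bigl(1+\frac1\ell\Bigr)\cost(\cB). \]
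\end{lemma}

\begin{proof}
We use induction on $\ell$, and build a chain for~\eqref{eq:rec} in rounds. A
round starts with a nonempty set $U$ that is covered by the balls of $\cB$ not
yet spent; initially $U=S$. Apply Lemma~\ref{lem:sweep} to $U$, its first point
$x$, and the unspent balls. Spend the balls of $\cC_h$, and continue with $V_h$
unless it is empty. The balls still unspent cover $V_h$, and $\cC_h$ is
nonempty because it covers $x$.

By~(a), each round peels $U$ with a radius $R$ that is at most twice the cost
$W$ of the balls it spends. So there are at most $k$ rounds, and their radii
sum to at most $2\cost(\cB)\le4k/\eps$. By~(b), all the sets $V_i$ of all the
rounds therefore belong to $\cN(S)$. It remains to go from $U=V_0$ to $V_h$ in
each round, with total budget at most $|\cC_h|$ and total price at most
$(1+1/\ell)W$.

\smallskip\noindent\emph{Case 1: $R\le(1+1/\ell)W$.} Go from $U$ to $V_h$ in
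one step with budget $1$. The removed points lie in $\Ball(x,R)$, so the price
is at most $R$ by~\eqref{eq:one}. Since $R\le2W$, this case always applies when
$\ell=1$.

\smallskip\noindent\emph{Case 2: $R>(1+1/\ell)W$.} Then $\ell\ge2$. Follow
$V_0\supseteq V_1\supseteq\dots\supseteq V_h$, omitting steps that remove
nothing. The batch $\cC_i\setminus\cC_{i-1}$ is an admissible cover of
$V_{i-1}\setminus V_i$, and we give this step the size of the batch as its
budget. If the batch is a single ball, the price is at most its radius,
by~\eqref{eq:one}. Otherwise the price is at most $1+1/(\ell-1)$ times the cost
of the batch, by induction. By~(c), the single-ball batches have total cost
$W'\ge R-W>W/\ell$. Hence the total price is at most
\[
W'+\Bigl(1+\frac1{\ell-1}\Bigr)(W-W')=W+\frac{W-W'}{\ell-1}
\le\Bigl(1+\frac1\ell\Bigr)W. \qedhere
\]
\end{proof}

\subsection{Time Complexity}

\begin{lemma}\label{lem:time}
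For $L=\lceil1/\eps\rceil$, the call $\Cover(X,L)$ takes time
$(1/\eps)^{O(k/\eps)}n^{O(1/\eps)}$.
\end{lemma}

\begin{proof}
The result of peeling $S$ is determined by the sequence of radii. With
$N=\lfloor4k/\eps\rfloor$, the number of allowed sequences is
\[
\sum_{m=0}^k\binom{N+m}{m}=\binom{N+k+1}{k}
\le\Bigl(\frac{e(N+k+1)}{k}\Bigr)^k\le\Bigl(\frac{14}{\eps}\Bigr)^k .
\]
So $\cN(S)$ has at most $Q:=(14/\eps)^k(n^2+1)^3$ members and can be listed in
time $Q\,n^{O(1)}$. Each call makes at most $Q^2$ recursive calls and does
$Q^2n^{O(1)}$ other work. The recursion has depth $L$, so the total time is
$Q^{2L+2}n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:msr}]
Run $\Cover(X,L)$ on each rescaling from Lemma~\ref{lem:scale}. Each run gives
a cover of $X$ by at most $k$ balls; return the one that is cheapest in the
original metric. As $T_L(X,t)$ is nonincreasing in $t$,
Lemmas~\ref{lem:scale} and~\ref{lem:ratio} bound its cost by
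$(1+\eps)(1+2\eps)\opt\le(1+4\eps)\opt$. Replace $\eps$ by $\eps/4$ and apply
Lemma~\ref{lem:time}.
\end{proof}

\section{Concluding Remarks}

Thresholds that cut no optimal cluster suffice for \MSD. We have seen that for
\MSR it is enough to add the thresholds that cut one ball. The running time is
exponential in $k$ only because of the peeling sequences. A polynomial-size
substitute for them could lead to an equally short proof of the
polynomial-time schemes of~\cite{GGY26b,FJF26}, and we leave this open.

\appendix
\section{A Deterministic Scheme for \MSD}\label{sec:msd}

This appendix is not needed for Theorem~\ref{thm:msr}. It runs the recursion
of~\cite{GGY26a} with thresholds taken from grids that are coarser for
unbalanced splits.

For nonempty $S\subseteq X$ and $t\in[k]$, the procedure $\Split(S,t)$ picks
$x,y\in S$ at distance $D:=\diam(S)$. For $i\in[t-1]$ let
$\delta_i:=\eps D/2^{\min(i,t-i)+1}$. The procedure returns the cheapest among
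$\{S\}$ and the partitions
\[
\Split(S\cap\Ball(x,R),\,i)\ \cup\ \Split(S\setminus\Ball(x,R),\,t-i),
\]
where $i\in[t-1]$ and $R\in[0,D)$ is an integer multiple of $\delta_i$. The two
sets contain $x$ and $y$ respectively, and the output has at most $t$ clusters.

\begin{proof}[Proof of Theorem~\ref{thm:msd}]
Suppose $S$ has a partition into $t$ nonempty clusters of total diameter $W$.
We show by induction on $t$ that $\Split(S,t)$ costs at most $W/(1-\eps)$. If
$W\ge(1-\eps)D$, as is the case for $t=1$, then $\{S\}$ suffices. Otherwise,
map each cluster to the smallest interval containing the distances of its
points from $x$. These intervals have total length at most $W$, and their union
contains $0$ and $D$. So they leave open gaps in $[0,D]$ of total length more
than $\eps D$. Distinct gaps have distinct numbers $i\in[t-1]$ of intervals to
their left. Since $\sum_i\delta_i<\eps D$, some gap is longer than its
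$\delta_i$ and hence contains a multiple $R$ of $\delta_i$. This $R$ splits $S$
into unions of $i$ and $t-i$ clusters, and induction applies to both.

For the running time, let $\beta=100/\eps$. We show that $\Split(S,t)$
generates at most $\beta^t$ calls in all. Each value $s=\min(i,t-i)$ arises
from at most two values of $i$. Each of these has at most $2^{s+2}/\eps$
thresholds, and each threshold makes two calls with second argument at most
$t-s$. By induction, the number of calls is at most
\[
1+\sum_{s\ge1}\frac{2^{s+4}}{\eps}\,\beta^{t-s}
\le1+\frac{16}{49}\,\beta^t\le\beta^t .
\]
The work is polynomial per call generated. So $\Split(X,k)$ is a
$(1+2\eps)$-approximation that takes time $(100/\eps)^kn^{O(1)}$, and we finish
by halving $\eps$.
\end{proof}

\end{document}
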